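\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S_\beta}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\frG}{\mathfrak G}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frf}{\mathfrak f}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}

\title[Stability in the Quantum Curie-Weiss Model]{A Short Proof of the Phase Diagram and Stability for the Quantum Curie-Weiss Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chayes, Crawford, Ioffe and Levit solved the path-space variational problem of the Curie-Weiss model in a transverse field. They found its maximizers, their stability, and the decay of the magnetization at the critical curve. This paper derives their theorem from one differential inequality for a two-by-two linear system. No correlation inequalities, reflection positivity or random currents are needed. The argument also improves the stability estimate in the supremum norm from exponentially small to quadratic.
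\end{abstract}

\maketitle

\section{Introduction}

In the classical Curie-Weiss model, $N$ spins $\sigma_i=\pm1$ with average $m_N$ have energy $-\frac N2m_N^2$. Its solution at inverse temperature $\beta$ amounts to maximizing $\log\cosh(\beta x)-\frac\beta2x^2$ over one real variable. The maximizers solve $x=\tanh(\beta x)$, and they are nonzero exactly when $\beta>1$.

The quantum model adds a transverse field of strength $\lambda\ge0$. In terms of Pauli matrices acting on $(\mathbb C^2)^{\otimes N}$, its Hamiltonian is
\[
\mathcal H_N=-\frac1{2N}\sum_{i,j=1}^N\hat\sigma_i^{(z)}\hat\sigma_j^{(z)}-\lambda\sum_{i=1}^N\hat\sigma_i^{(x)} .
\]
The stochastic geometric representation of \cite{AKN,CKP}, reviewed in \cite{Ioffe}, replaces each spin by a trajectory $\sigma_i:\bS\to\{\pm1\}$ on the circle of length $\beta$. For a probability measure $\mu$ described below,
\begin{equation}\label{eq:rep}
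\Tr\e^{-\beta\mathcal H_N}=(2\cosh\beta\lambda)^N\,
\mu^{\otimes N}\Bigl(\exp\Bigl\{\frac N2\int_0^\beta m_N(t)^2\,\dd t\Bigr\}\Bigr),
\end{equation}
where $m_N(t)=N^{-1}\sum_i\sigma_i(t)$. The limit $N\to\infty$ is therefore governed by a variational problem over functions on $\bS$.

Chayes, Crawford, Ioffe and Levit \cite{CCIL} solved this problem. They reduce it to constant functions by nonconvex duality and reflection positivity. They analyze the reduced problem by correlation inequalities and a random current estimate on the third Ursell function. A separate argument, based on stochastic domination for a random cluster measure, controls oscillations in time.

The aim here is to replace all of these steps by an elementary one. The Laplace transform of $\mu$ is the trace of the solution of a linear differential equation in $\R^2$. We estimate the growth of that solution in a Euclidean norm with time-dependent weights. This bounds the functional by a potential term and a gradient term at once, with no loss at the maximizers. The potential is explicit, so the rest of the proof is calculus.

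Several earlier works bear on this argument. Mean field equations for quantum spin systems were derived by Fannes, Spohn and Verbeure \cite{FSV}, and the formula for the potential is the familiar one of mean field theory; see for instance \cite{OO}. The case $g=0$ of our Lemma~\ref{lem:key} appears in \cite{CCIL}, where it is credited to Dorlas \cite{Dorlas}. Testing against increments of the path to obtain an $r\log r$ cost, and testing the rate function at $m$ with the field $m$, are also ideas of \cite{CCIL}. Okuyama and Ohzeki \cite{OO} use the same linear system, with optimal control theory, to argue that constant paths give the exact free energy. They do not treat stability. More recently, Vuong \cite[Theorem~21]{Vuong} proved exponential concentration in $L_2$ around the two supercritical maximizers, a statement which does not include the gradient or supremum norm bounds. Our growth estimate is an instance of the classical logarithmic norm bound (see \cite{Soderlind}), and exponential weights are a standard device in large deviations for jump processes. What we add is the combined inequality of Lemma~\ref{lem:key}, and the deduction of the whole theorem from it.

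Section~\ref{sec:circle} describes $\mu$ and its transfer matrix, and Section~\ref{sec:main} states the result. The proof occupies Sections~\ref{sec:reduction}--\ref{sec:end}.

\section{The One-Circle Measure and Its Transfer Matrix}\label{sec:circle}

Fix $\beta>0$ and $\lambda\ge0$. We write $(\cdot,\cdot)_\beta$ and $\|\cdot\|_\beta$ for the scalar product and norm of $L_2(\bS)$, and $\mu(f)$ for the expectation of $f$ under $\mu$.

Take a Poisson process of marks on $\bS$ with intensity $\lambda$, and give unit weight to every $\pm1$-valued trajectory that jumps only at marks. The \emph{one-circle measure} $\mu$ is the normalized marginal on trajectories. It is invariant under rotations. The marks at which $\sigma$ does not jump can be integrated out, and they cancel the Poisson factor $\e^{-\beta\lambda}$. Thus a trajectory with a given initial value and jump times $0<t_1<\dots<t_n<\beta$, with $n$ even, has probability
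\begin{equation}\label{eq:mu}
\frac{\lambda^n\,\dd t_1\cdots\dd t_n}{2\cosh\beta\lambda}.
\end{equation}
For $h\in L_2(\bS)$ put $\Lambda(h)=\log\mu\bigl(\e^{(h,\sigma)_\beta}\bigr)$.

We recall the Feynman-Kac formula for $\Lambda$. For $i,j\in\{\pm1\}$, let $M_{ij}(t)$ be the integral of $\exp\int_0^th\sigma$ over all trajectories on $[0,t]$ from $j$ to $i$, with weights $\lambda^n\,\dd t_1\cdots\dd t_n$. Splitting at the last jump gives
\[
M_{ij}(t)=\delta_{ij}\,\e^{\,i\int_0^th}+\lambda\int_0^t\e^{\,i\int_s^th}M_{-i,j}(s)\,\dd s .
\]
In other words, the matrix $M$ is the absolutely continuous solution of
\begin{equation}\label{eq:ode}
M'(t)=\begin{pmatrix}h(t)&\lambda\\ \lambda&-h(t)\end{pmatrix}M(t),\qquad M(0)=\mathrm{Id}.
\end{equation}
By \eqref{eq:mu}, $\e^{\Lambda(h)}=\Tr M(\beta)/(2\cosh\beta\lambda)$.

The coefficient matrix in \eqref{eq:ode} has trace zero, so $\det M=1$. The entries of $M$ are nonnegative, so the product of its diagonal entries is at least $1$, and $\Tr M\ge2$. Hence $M(\beta)$ has real eigenvalues $\e^{\pm\beta\kappa(h)}$ with $\kappa(h)\ge0$, and
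\begin{equation}\label{eq:kappa}
\Lambda(h)=\beta\,\phi(\kappa(h)),\qquad\text{where}\quad
\phi(y)=\frac1\beta\log\frac{\cosh\beta y}{\cosh\beta\lambda}.
\end{equation}
On $[0,\infty)$ the function $\phi$ is increasing, convex and $1$-Lipschitz. For a constant field, $\kappa(x\one)=\sqrt{\lambda^2+x^2}$, and so
\begin{equation}\label{eq:ell}
\Lambda(x\one)=\beta\,\ell(x),\qquad\text{where}\quad \ell(x)=\phi\bigl(\sqrt{\lambda^2+x^2}\,\bigr).
\end{equation}

\section{Main Results}\label{sec:main}

For $m\in L_2(\bS)$ define
\begin{equation}\label{eq:var}
I(m)=\sup_{h\in L_2(\bS)}\bigl\{(h,m)_\beta-\Lambda(h)\bigr\},\qquad
\frG(m)=\frac12\|m\|_\beta^2-I(m).
\end{equation}
The variational problem is to maximize $\frG$. Its physical meaning comes from the large deviation principle of \cite{CCIL}: under the weights in \eqref{eq:rep}, the path $m_N$ has rate function $\max\frG-\frG$. The proof below uses only the definition \eqref{eq:var}.

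The statement involves the two quantities
\[
\frf=\frac1\beta\Var_\mu\bigl((\sigma,\one)_\beta\bigr),\qquad
s_4=-\frac{\dd^4}{\dd x^4}\Lambda(x\one)\Big|_{x=0}.
\]
It also involves a cost for the derivative. With $\eta=1+\lambda$, let
\begin{equation}\label{eq:U}
\begin{split}
U(r)&=2\sup_{y\in\R}\bigl\{ry-\eta(\cosh2y-1)\bigr\}\\
&=r\arsinh\frac r{2\eta}-\sqrt{4\eta^2+r^2}+2\eta .
\end{split}
\end{equation}
The supremum is attained at $y=\frac12U'(r)$. The function $U$ is even, $U(0)=0$, and $U''(r)=(4\eta^2+r^2)^{-1/2}$. So $U$ is nonnegative and strictly convex, and $U(r)\sim|r|\log|r|$ at infinity. We set $\int_0^\beta U(m')\,\dd t=\infty$ unless $m$ has an absolutely continuous representative on $\bS$. For either of the norms used below, $\|m\pm x\one\|$ denotes the smaller of $\|m-x\one\|$ and $\|m+x\one\|$.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $\lambda\ge0$. Then $\frf=\lambda^{-1}\tanh(\beta\lambda)$, read as $\beta$ when $\lambda=0$, and $s_4>0$. The maximizers of $\frG$ are exactly the constants $\pm m^*\one$, where $m^*=m^*(\lambda,\beta)$ satisfies:
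\begin{enumerate}
\item if $\frf\le1$, then $m^*=0$;
\item if $\frf>1$, then $m^*>0$, so that there are two maximizers.
\end{enumerate}
If $\frf\ne1$, there are constants $c,c_0,c_{\rm sup}\in(0,\infty)$, depending only on $\lambda$ and $\beta$, such that for all $m\in L_2(\bS)$,
\begin{equation}\label{eq:stable}
\frG(\pm m^*\one)-\frG(m)\ge c\max\Bigl\{\|m\pm m^*\one\|_\beta^2,\ \int_0^\beta U(m'(t))\,\dd t\Bigr\}
\end{equation}
and
\begin{equation}\label{eq:sup}
\frG(\pm m^*\one)-\frG(m)\ge c_0\|m\pm m^*\one\|_{\rm sup}^2
\ge\exp\Bigl\{-\frac{c_{\rm sup}}{\|m\pm m^*\one\|_{\rm sup}}\Bigr\}.
\end{equation}
Finally, in the region $\frf>1$,
\begin{equation}\label{eq:decay}
m^*=\sqrt{\frac{6\beta(\frf-1)}{s_4}}\,\bigl(1+O(\frf-1)\bigr).
\end{equation}
On compact sets of parameters $(\lambda,\beta)\in[0,\infty)\times(0,\infty)$, the error term is uniform and $s_4$ is bounded away from $0$ and $\infty$.
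\end{theorem}

In \eqref{eq:sup} the exponential is read as $0$ when the norm vanishes.

\begin{remark}
This is the main theorem of \cite{CCIL}, with three improvements. The quadratic bound in \eqref{eq:sup} is added to the exponential one. The function $U$ is nonnegative, whereas the one constructed in \cite{CCIL} is negative near the origin. The error in \eqref{eq:decay} is $O(\frf-1)$ in place of $o(1)$.
\end{remark}

\begin{remark}
For $\frf>1$, a bound that depends only on $|m|$ cannot control the distance to $\pm m^*\one$, since it does not detect a path that switches between $m^*$ and $-m^*$. We therefore use the gradient term even for the $L_2$ part of \eqref{eq:stable}, which is deduced from \eqref{eq:sup}.
\end{remark}

\section{Reduction to a One-Dimensional Problem}\label{sec:reduction}

The following lemma is the main step.

\begin{lemma}\label{lem:key}
For all $k\in L_2(\bS)$ and $g\in C^1(\bS)$,
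\[
\Lambda(k-g')\le\int_0^\beta\ell(k(t))\,\dd t+\lambda\int_0^\beta(\cosh2g(t)-1)\,\dd t .
\]
\end{lemma}

\begin{proof}
Take $h=k-g'$ in \eqref{eq:ode}, and write $\kappa=\kappa(h)$. Let $v(t)=M(t)v(0)$, where $v(0)\in\R^2$ is an eigenvector of $M(\beta)$ with eigenvalue $\e^{\beta\kappa}$. The weighted coordinates $p=\e^gv_+$ and $q=\e^{-g}v_-$ satisfy
\[
p'=kp+\lambda\e^{2g}q,\qquad q'=\lambda\e^{-2g}p-kq .
\]
Put $R=p^2+q^2>0$. Since $(p^2-q^2)^2+(2pq)^2=R^2$, the Cauchy-Schwarz inequality gives, almost everywhere,
\begin{align*}
\tfrac12R'&=\bigl[k(p^2-q^2)+\lambda\cdot2pq\bigr]+\lambda(\cosh2g-1)\cdot2pq\\
&\le\Bigl(\sqrt{\lambda^2+k^2}+\lambda(\cosh2g-1)\Bigr)R .
\end{align*}
As $g$ is periodic, $R(\beta)=\e^{2\beta\kappa}R(0)$. Dividing by $R$ and integrating, we get
\[
\kappa\le\frac1\beta\int_0^\beta\sqrt{\lambda^2+k^2}\,\dd t+\frac\lambda\beta\int_0^\beta(\cosh2g-1)\,\dd t .
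\]
Now apply $\beta\phi$ and recall \eqref{eq:kappa}. Because $\phi$ is increasing and $1$-Lipschitz, the second term contributes at most $\lambda\int_0^\beta(\cosh2g-1)\,\dd t$. By Jensen's inequality, the first contributes at most $\int_0^\beta\ell(k)\,\dd t$.
\end{proof}

The one-dimensional problem is to maximize
\[
\frg(x)=\ell(x)-\tfrac12x^2 .
\]

\begin{proposition}\label{prop:upper}
If $\frG(m)>-\infty$, then $m$ is absolutely continuous on $\bS$, $|m|\le1$, and
\begin{equation}\label{eq:upper}
\frG(m)\le\int_0^\beta\frg(m(t))\,\dd t-\frac12\int_0^\beta U(m'(t))\,\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Since $\Lambda(h)\le\int_0^\beta|h|\,\dd t$, the fields $h=n\sgn(m)\one_{\{|m|>1\}}$ with $n\to\infty$ show that $|m|\le1$ almost everywhere. Next take $h=m-g'$ in \eqref{eq:var}. By Lemma~\ref{lem:key} and $\lambda\le\eta$, every $g\in C^1(\bS)$ satisfies
\begin{equation}\label{eq:test}
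-(g',m)_\beta-\eta\int_0^\beta(\cosh2g-1)\,\dd t\le K:=\int_0^\beta\frg(m)\,\dd t-\frG(m)<\infty .
\end{equation}
For smooth $m$, we integrate by parts and choose $g=\frac12U'(m')$. By \eqref{eq:U}, this gives \eqref{eq:upper}.

For general $m$, using \eqref{eq:test} with $|g|\le1$ shows that the distributional derivative of $m$ is a finite signed measure $\nu$ on $\bS$. The first term in \eqref{eq:test} is then $\int g\,\dd\nu$. Every bounded Borel function is a $(|\nu|+\dd t)$-almost everywhere limit of uniformly bounded smooth functions, so in this form \eqref{eq:test} holds for all bounded Borel $g$. For a Lebesgue null set $B$, the choice $g=\pm n\one_B$ with $n\to\infty$ gives $\nu(B)=0$. Thus $m$ is absolutely continuous. Finally, $g=\frac12U'(m')\one_{\{|m'|\le n\}}$ gives $\frac12\int_{\{|m'|\le n\}}U(m')\,\dd t\le K$, and we let $n\to\infty$.
\end{proof}

\section{Analysis of the One-Dimensional Problem}\label{sec:1D}

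Differentiating \eqref{eq:ell}, we find
\begin{equation}\label{eq:theta}
\ell'(x)=x\,\theta(x^2),\qquad\text{where}\quad
\theta(u)=\frac{\tanh\bigl(\beta\sqrt{\lambda^2+u}\,\bigr)}{\sqrt{\lambda^2+u}} .
\end{equation}
Since $y^{-1}\tanh y$ is even and real analytic, $\theta$ is jointly smooth in $u\ge0$, $\lambda\ge0$ and $\beta>0$. With $y=\beta\sqrt{\lambda^2+u}$,
\[
\theta'(u)=-\beta^3\,\frac{\sinh2y-2y}{4y^3\cosh^2y}<0,
\]
the value at $y=0$ being $-\beta^3/3$. In particular, $\gamma:=\min_{[0,1]}(-\theta')>0$. Expanding \eqref{eq:theta} at $x=0$ gives
\begin{equation}\label{eq:fs}
\frf=\ell''(0)=\theta(0)=\frac{\tanh\beta\lambda}{\lambda},\qquad
s_4=-\beta\ell^{(4)}(0)=-6\beta\,\theta'(0)>0 .
\end{equation}

If $\frf\le1$, define $m^*=0$. If $\frf>1$, then $\theta(0)>1>\theta(1)$, and we define $m^*$ as the unique root in $(0,1)$ of $\theta(x^2)=1$. In both cases $\ell'(m^*)=m^*$. Let
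\[
W(x)=\frg(m^*)-\frg(x).
\]

\begin{lemma}\label{lem:1D}
On $[-1,1]$, the function $W$ is nonnegative and vanishes only at $\pm m^*$. Moreover,
\begin{equation}\label{eq:W}
W(x)\ge a\,(|x|-m^*)^2,\qquad\text{where}\quad a=\tfrac12(1-\frf)_++\tfrac\gamma4(m^*)^2,
\end{equation}
and $a>0$ if $\frf\ne1$. Finally, $\frG(\pm m^*\one)=\beta\frg(m^*)$.
\end{lemma}

\begin{proof}
Put $u_*=(m^*)^2$, so that $1-\theta(u_*)=(1-\frf)_+$. By \eqref{eq:theta} and $\theta'\le-\gamma$,
\[
W(x)=\frac12\int_{u_*}^{x^2}(1-\theta(u))\,\dd u\ge\frac12(1-\frf)_+\,x^2+\frac\gamma4(x^2-u_*)^2 .
\]
This gives the first assertion. It also gives \eqref{eq:W}, because $|x^2-u_*|\ge m^*\bigl||x|-m^*\bigr|$, and because $m^*=0$ whenever $(1-\frf)_+>0$.

For the last assertion, let $x=\pm m^*$ and let $\mu_x$ be the probability measure proportional to $\e^{x(\one,\sigma)_\beta}\mu$. By rotation invariance and \eqref{eq:ell}, $\mu_x(\sigma(t))=\ell'(x)=x$ for every $t$. Jensen's inequality gives
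\[
\Lambda(h)-\Lambda(x\one)=\log\mu_x\bigl(\e^{(h-x\one,\sigma)_\beta}\bigr)\ge(h-x\one,x\one)_\beta .
\]
So the supremum defining $I(x\one)$ is attained at $h=x\one$. Hence $I(x\one)=\beta x^2-\beta\ell(x)$, and $\frG(x\one)=\beta\frg(x)=\beta\frg(m^*)$.
\end{proof}

\section{Conclusion of the Proof of Theorem \ref{thm:main}}\label{sec:end}

Write $\Delta=\frG(\pm m^*\one)-\frG(m)$. We may assume that $\Delta<\infty$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:1D}, $m$ is then absolutely continuous, $|m|\le1$, and
\begin{equation}\label{eq:GL}
\Delta\ge\int_0^\beta W(m(t))\,\dd t+\frac12\int_0^\beta U(m'(t))\,\dd t .
\end{equation}

\medskip\noindent\textbf{The maximizers.}
Both integrands in \eqref{eq:GL} are nonnegative, so $\Delta\ge0$. If $\Delta=0$, then $m'=0$ almost everywhere and $W(m)=0$, so $m=\pm m^*\one$. Together with the definition of $m^*$, this proves (1) and (2).

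\medskip\noindent\textbf{Stability.}
Assume $\frf\ne1$. Put $\delta=\|m\pm m^*\one\|_{\rm sup}$ and $\omega=\max m-\min m\le2$. Choose $t_0$ minimizing $W(m(t))$, and put $\rho=\bigl||m(t_0)|-m^*\bigr|$. By the triangle inequality, $\delta\le\rho+\omega$.

The first term in \eqref{eq:GL} controls $\rho$: by \eqref{eq:W},
\[
\Delta\ge\beta W(m(t_0))\ge a\beta\rho^2 .
\]
The second term controls $\omega$. Indeed $\int_0^\beta|m'|\,\dd t\ge\omega$, and $U''\ge U''(2/\beta)$ on $[0,2/\beta]$, so Jensen's inequality gives
\[
\Delta\ge\frac\beta2\,U\Bigl(\frac\omega\beta\Bigr)\ge b\,\omega^2,\qquad\text{where}\quad b=\frac{U''(2/\beta)}{4\beta}>0 .
\]
At least one of $\rho$ and $\omega$ is at least $\delta/2$. Therefore
\[
\Delta\ge c_0\delta^2,\qquad\text{where}\quad c_0=\tfrac14\min\{a\beta,b\}.
\]
Since $s^{-2}\ge\e^{-s}$ for $s>0$, this proves \eqref{eq:sup} with $c_{\rm sup}=c_0^{-1/2}$. Since $\|m\pm m^*\one\|_\beta^2\le\beta\delta^2$, it also proves, together with \eqref{eq:GL}, the bound \eqref{eq:stable} with $c=\min\{c_0/\beta,1/2\}$.

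\medskip\noindent\textbf{Decay of $m^*$.}
Assume $\frf>1$. By the mean value theorem, there is $\zeta\in(0,(m^*)^2)$ with
\[
\frf-1=\theta(0)-\theta\bigl((m^*)^2\bigr)=-\theta'(\zeta)\,(m^*)^2 .
\]
In particular $\zeta\le(\frf-1)/\gamma$. By \eqref{eq:fs},
\[
(m^*)^2=\frac{6\beta(\frf-1)}{s_4}\cdot\frac{\theta'(0)}{\theta'(\zeta)},
\qquad
\Bigl|\frac{\theta'(0)}{\theta'(\zeta)}-1\Bigr|\le\frac{\max_{[0,1]}|\theta''|}{\gamma^2}\,(\frf-1).
\]
This is \eqref{eq:decay}. The quantities $\gamma$, $s_4$ and $\max_{[0,1]}|\theta''|$ are continuous in $(\lambda,\beta)$, and the first two are positive. The uniformity on compact sets follows, and the theorem is proved. \qed

\end{document}
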